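# A short proof of the Bernik–Marcoux–Popov–Radjavi theorem on semigroups of partial isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal S$ be a semigroup of partial isometries whose final projections generate an abelian von Neumann algebra $M$ of uniform finite multiplicity. Bernik, Marcoux, Popov and Radjavi proved that the selfadjoint semigroup generated by $\mathcal S$ consists of partial isometries. We give a one-page algebraic proof, valid on any Hilbert space. Each $T\in\mathcal S$ induces an endomorphism $x\mapsto T^*xT$ of the commutant $M'$, and this endomorphism preserves $M$ because every nonzero endomorphism of $\mathbb M_n(\mathbb C)$ is onto.

## 1. Introduction

Let $H$ be a complex Hilbert space. An operator $T\in B(H)$ is a *partial isometry* if $TT^*T=T$. Its initial and final projections are $P_T=T^*T$ and $Q_T=TT^*$. Throughout, $\mathcal S\subseteq B(H)$ is a semigroup of partial isometries, and
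$$M=\{Q_T:T\in\mathcal S\}''$$
is the von Neumann algebra generated by its final projections. Primes denote commutants, $\langle\mathcal S\cup\mathcal S^*\rangle$ is the semigroup generated by $\mathcal S$ and its adjoints, and $\mathbb M_n$ is the algebra of complex $n\times n$ matrices. Homomorphisms are complex linear but need not be unital.

An abelian von Neumann algebra has *uniform multiplicity $n$* if it is unitarily equivalent to $\{\operatorname{diag}(a,\dots,a):a\in A\}$ acting on $K^n$, where $A=A'$ is a maximal abelian selfadjoint algebra on a Hilbert space $K$. On a separable space, this is $L^\infty(\mu)$ acting on $L^2(\mu;\mathbb C^n)$.

**Theorem 1.** *Suppose that $M$ is abelian and has uniform finite multiplicity. Then $\langle\mathcal S\cup\mathcal S^*\rangle$ consists of partial isometries. More precisely, $\mathcal S$ is contained in the selfadjoint semigroup*
$$\mathcal G(M)=\{V\in B(H):\ V\text{ is a partial isometry},\ VMV^*\subseteq M,\ V^*MV\subseteq M\}.$$

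### Previous results

Halmos and Wallen [4] showed that a product $VW$ of partial isometries is a partial isometry exactly when $P_V$ commutes with $Q_W$. Popov and Radjavi [6] showed that $\langle\mathcal S\cup\mathcal S^*\rangle$ consists of partial isometries if $\mathcal S$ is singly generated, or if it is irreducible and contains a nonzero compact operator.

The first assertion of Theorem 1, for separable $H$, is the main theorem of Bernik, Marcoux, Popov and Radjavi [2, Theorem 3.14]. Theirs is the only earlier proof I know of. It uses direct integrals and has three stages.

1. A monotone class argument shows that elements of $\mathcal S$ act on measurable sets (Proposition 3.5).
2. Pieces of these elements are represented as weighted composition operators. This uses an induction on fibre rank, point realizations of measure algebra isomorphisms, and Radon–Nikodym derivatives (Lemma 3.9). It yields $P_T\in M$ (Theorem 3.11).
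3. Projections are adjoined and $\mathcal S$ is enlarged to a maximal semigroup, to which a separate extension criterion is applied (Propositions 2.3 and 3.13, Theorem 2.6).

### What is new

The contribution of this note is the proof in Section 2, which works in the commutant $M'$ and dispenses with all three stages. It uses no measure theory, no induction and no maximal semigroups. Its only inputs are three textbook facts:

- an idempotent contraction on a Hilbert space is selfadjoint;
- a commutative unital C\*-algebra is isomorphic to $C(X)$ for a compact Hausdorff space $X$;
- the algebra $\mathbb M_n$ is simple, and its centre consists of the scalars.

The proof does not need separability, and it gives the selfadjoint extension explicitly.

Section 3 is not needed for Theorem 1. It gives short proofs of two companion results of [2] on irreducible semigroups.

The individual ingredients have precedents. The first step of Lemma 2 is one direction of the Halmos–Wallen criterion. Relations like (1) and (2) below appear in the work of Lebedev and Odzijewicz [5] and in [6, §2]; compare also [2, Lemma 2.1]. Lemma 3 is an easy C\*-algebra version of a result of Adjamagbo, Charbonnel and van den Essen on homomorphisms of matrix rings [1, Theorem 3.1]. That $\mathcal G(M)$ is a semigroup is standard. We prove each of these in the form used.

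## 2. Proof of Theorem 1

The first lemma needs no hypothesis on $M$.

**Lemma 2.** *Let $T\in\mathcal S$. Then $\beta(x)=T^*xT$ defines a homomorphism $\beta:M'\to M'$, and $TMT^*\subseteq M$.*

*Proof.* Let $R\in\mathcal S$. Since $TR$ is a partial isometry,
$$(P_TQ_R)^2=T^*(TR)(TR)^*(TR)R^*=T^*(TR)R^*=P_TQ_R .$$
An idempotent contraction is selfadjoint, so $P_T$ and $Q_R$ commute. Hence $Q_{TR}T=TQ_RP_T=TP_TQ_R=TQ_R$. Together with its adjoint, this gives
$$TQ_R=Q_{TR}T,\qquad T^*Q_{TR}=Q_RT^*. \tag{1}$$

Let $x\in M'$. By (1),
$$\beta(x)Q_R=T^*xQ_{TR}T=T^*Q_{TR}\,xT=Q_R\beta(x)$$
for every $R\in\mathcal S$, so $\beta(x)\in M'$. Since $x$ commutes with $TT^*$, we also have
$$T\beta(x)=xT,\qquad \beta(x)T^*=T^*x. \tag{2}$$
Thus $\beta(x)\beta(y)=\beta(x)T^*yT=T^*xyT=\beta(xy)$ for $x,y\in M'$.

Finally, let $a\in M$ and $x\in M'$. Then $a$ commutes with $\beta(x)$, so (2) gives
$$x\,TaT^*=T\beta(x)aT^*=Ta\beta(x)T^*=TaT^*\,x .$$
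Hence $TaT^*\in M''=M$. ∎

Call a function in $C(X,\mathbb M_n)$ *scalar-valued* if all its values are multiples of the identity matrix.

**Lemma 3.** *Every homomorphism $\beta:C(X,\mathbb M_n)\to C(X,\mathbb M_n)$ maps scalar-valued functions to scalar-valued functions.*

*Proof.* Let $a$ be scalar-valued, fix $t\in X$, and put $\pi(x)=\beta(x)(t)$. If $\pi(1)=0$, then $\pi(a)=\pi(a)\pi(1)=0$.

Otherwise, the restriction of $\pi$ to the constant functions is a nonzero homomorphism $\mathbb M_n\to\mathbb M_n$. It is injective because $\mathbb M_n$ is simple, and therefore onto by dimension. Since $a$ commutes with the constant functions, $\pi(a)$ commutes with all of $\mathbb M_n$. So $\pi(a)$ is a scalar matrix. ∎

*Proof of Theorem 1.* Write $H=K^n$ and $M=\{\operatorname{diag}(a,\dots,a):a\in A\}$, where $A=A'\cong C(X)$. An $n\times n$ operator matrix commutes with $M$ exactly when its entries lie in $A'=A$. Therefore
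$$M'\cong C(X,\mathbb M_n), \tag{3}$$
and $M$ corresponds to the scalar-valued functions.

Let $T\in\mathcal S$. Lemma 2 gives $TMT^*\subseteq M$. Lemma 3, applied to the homomorphism of Lemma 2, gives $T^*MT\subseteq M$. Hence $\mathcal S\subseteq\mathcal G(M)$.

The set $\mathcal G(M)$ is selfadjoint by definition. If $V,W\in\mathcal G(M)$, then $VW$ clearly satisfies the two defining inclusions. Moreover, $V^*V$ and $WW^*$ lie in $M$ because $I\in M$. They therefore commute, and
$$(VW)(VW)^*(VW)=V(WW^*)(V^*V)W=V(V^*V)(WW^*)W=VW .$$
So $VW\in\mathcal G(M)$. Thus $\mathcal G(M)$ is a selfadjoint semigroup of partial isometries, and it contains $\langle\mathcal S\cup\mathcal S^*\rangle$. ∎

**Remark.** The final projections of $\mathcal G(M)$ are exactly the projections of $M$. So, when $M$ is abelian of uniform finite multiplicity, $\mathcal G(M)$ is the largest semigroup of partial isometries whose final projections generate $M$. In particular, the maximal semigroup obtained by Zorn's lemma in [2, Proposition 3.13] is unique and equals $\mathcal G(M)$.

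## 3. Irreducible semigroups

A semigroup is *irreducible* if it has no closed invariant subspaces other than $\{0\}$ and $H$. Uniformity cannot in general be dropped from Theorem 1 [2, Example 1.4], but for irreducible semigroups it is automatic. This too follows from Lemma 2 and the simplicity of matrix algebras.

**Theorem 4** ([2, Theorem 3.10]). *If $H$ is separable, $M$ is abelian and $\mathcal S$ is irreducible, then $M$ has uniform multiplicity.*

*Proof.* We use the standard multiplicity decomposition [3, §II.3]. There are mutually orthogonal projections $z_k\in M$, for $k\in\{1,2,\dots,\infty\}$, with sum $I$, such that $Mz_k$ has uniform multiplicity $k$ on $z_kH$ whenever $z_k\neq0$. These projections are central in $M'$.

Let $n$ be the least index with $z_n\ne0$. If $n=\infty$ we are done, so assume that $n$ is finite.

Let $T\in\mathcal S$, and let $m>n$ with $z_m\neq 0$. The algebra $M'z_m$ contains a copy of $\mathbb M_r$ with unit $z_m$, for some finite $r>n$. If $m$ is finite, take $r=m$ and use (3). If $m=\infty$, then $M'z_m$ contains a unital copy of $B(\ell^2)$, and we may take $r=n+1$.

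By Lemma 2, $x\mapsto z_nT^*xTz_n$ is a homomorphism from this copy of $\mathbb M_r$ into $M'z_n\cong C(X,\mathbb M_n)$. Its composition with each point evaluation is zero, since $\mathbb M_r$ is simple and $r>n$. So the homomorphism is zero. Taking $x=z_m$ gives $(z_mTz_n)^*(z_mTz_n)=0$.

Thus $z_mTz_n=0$ for all $m\ne n$ and all $T\in\mathcal S$. The subspace $z_nH$ is therefore invariant, and irreducibility gives $z_n=I$. ∎

Finiteness cannot be dropped from Theorem 1, even for irreducible semigroups of isometries [2, Theorem 3.3]. The example in [2] relies on a theorem of Read, that two suitable isometries with orthogonal ranges generate a weakly dense subalgebra of $B(H)$. The following variant keeps the idea from [2] of splitting a fibre, but avoids Read's theorem.

**Example 5.** Let $H=\bigoplus_{j\ge0}K_j$ with each $K_j=\ell^2$. Let $E_j$ be the projection onto $K_j$, and let $D=\{E_j:j\ge0\}''$. Let $\mathcal S$ be the semigroup of all isometries $V$ with $VDV^*\subseteq D$.

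This semigroup contains the group generated by the block diagonal unitaries and the permutations of the summands. That group is selfadjoint and has scalar commutant, so $\mathcal S$ is irreducible.

It also contains the shift $W$ taking each $K_j$ onto $K_{j+1}$, for which $Q_W=I-E_0$. Composing $W$ with permutations shows that every $I-E_j$ is a final projection of $\mathcal S$. All final projections of $\mathcal S$ lie in $D$. Hence $M=D$, which is abelian of uniform infinite multiplicity.

Choose a unitary $V$ with $VK_0=K_0\oplus K_1$ and $VK_j=K_{j+1}$ for $j\ge1$. Then $V\in\mathcal S$, and $F=V^*E_0V$ is a nonzero proper subprojection of $E_0$. Choose a block diagonal unitary $U$ such that $UFU^*$ does not commute with $F$. The projections
$$I-F=V^*WW^*V\qquad\text{and}\qquad U(I-F)U^*$$
lie in $\langle\mathcal S\cup\mathcal S^*\rangle$ and do not commute. By the first computation in Lemma 2, their product is not a partial isometry.
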